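\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title[Multilevel Representations of General Random Fields]{Multilevel Representations of Gaussian Random Fields with General Covariance}
\author{Claude}
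\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multilevel expansions with independent Gaussian coefficients are obtained for every Gaussian random field on a closed surface whose covariance satisfies the standard derivative bounds away from the diagonal. Up to logarithmic factors, the levelwise decay matches the H\"older order of the field. Neither invariance nor a lower bound on the covariance operator is required. In higher dimensions, the same is shown for elliptic covariance operators. Without smoothness off the diagonal, the worst-case loss in the best possible decay exponent is determined exactly: it is $d/2$ for general fields in dimension $d$, and $3/4$ for isotropic fields on $\bbS^2$. An application to elliptic PDEs with lognormal coefficients is given.
\end{abstract}

\maketitle

\section{Introduction}

Gaussian random fields are a standard model for uncertain spatial data, and many computational methods require their parametrisation by independent scalar random variables. Let $M$ be a closed, connected, smooth Riemannian manifold of dimension $d$ with geodesic distance $\delta$, for instance the sphere $\bbS^2$. Let $u$ be a centred Gaussian field on $M$ with continuous realisations and covariance $\rho(x,x')=\EE[u(x)u(x')]$. We call a sequence $(\psi_n)_{n\geq1}$ in $C(M)$ an \emph{expansion} of $u$ if
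\begin{equation}\label{expansion}
 \rho(x,x')=\sum_{n\geq 1}\psi_n(x)\,\psi_n(x'),\qquad x,x'\in M.
\end{equation}
In this case the series $\sum_n y_n\psi_n$ with independent $y_n\sim\mathcal N(0,1)$ almost surely converges uniformly and has the law of $u$, see \cite{LP}.

A given field has many expansions, and they differ in their absolute convergence. We say that an expansion has \emph{exponent} $\alpha\geq0$ if
\begin{equation}\label{exponent}
 \sup_{x\in M}\sum_{n\geq1}n^{\alpha/d}\abs{\psi_n(x)}<\infty .
\end{equation}
Up to an arbitrarily small change of $\alpha$, this says that the $\psi_n$ can be grouped into levels $m=0,1,\ldots$ of $\mathcal O(2^{dm})$ functions whose absolute values sum to $\mathcal O(2^{-\alpha m})$. For the Brownian bridge, the Karhunen-Lo\`eve terms $\sqrt2\sin(\pi nx)/(\pi n)$ are not absolutely summable. The hat functions of the L\'evy-Ciesielski expansion \cite{C61}, however, have every exponent $\alpha<\frac12$, which is the H\"older regularity of the paths.

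Condition \eqref{exponent} is the property of multilevel expansions that is used in uncertainty quantification. It yields all convergence rates below $\alpha/d$ for sparse polynomial approximations of lognormal diffusion problems \cite{BCDM}, and it underlies the quasi-Monte Carlo methods in \cite{HS,Kaz}. Bachmayr, Cohen and Migliorati \cite[Sec.~1]{BCM} therefore asked which exponent can be attained for a field with a general given covariance.

The known constructions rely on special structure of the covariance operator $T$. One possibility is an invariance that makes $T^{1/2}$ explicit. This is used for stationary fields with sufficiently regular spectral densities in \cite{BCM}, and for covariances commuting with a Laplacian in \cite{KOPP}. Closest to the present work, Bachmayr and Djurdjevac \cite{BD} treat isotropic fields on $\bbS^2$ under bounds on the differences of $\sqrt{A_\ell}$, where $(A_\ell)$ is the power spectrum. The other possibility is that $T^{-1}$ is an elliptic differential or pseudodifferential operator, as in \cite{BJR,SSO,HHKS}.

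In this work, we start instead from the estimates
\begin{equation}\label{asymptsmooth}
 \abs{\nabla^k\rho(x,x')}\leq C_k\,\delta(x,x')^{2\beta-k},\qquad k>2\beta,\quad x\neq x',
\end{equation}
for a covariance of H\"older order $2\beta$. These are the usual hypotheses of fast methods for kernel matrices. They imply that the needlet coefficients of $u$ are asymptotically uncorrelated in the sense of \cite{BKMP}. Our main result, Theorem \ref{thm:main}, states that for $d\leq2$ nothing more is needed: every such field has an expansion with levels $\mathcal I_m$ satisfying
\[
 \#\mathcal I_m\leq C(m+1)^2\,2^{dm},\qquad
 \sup_{x\in M}\sum_{n\in\mathcal I_m}\abs{\psi_n(x)}\leq C(m+1)^{3/2}\,2^{-\beta m}.
\]
It thus has every exponent $\alpha<\beta$. The field may be non-stationary, its variance may vanish, and its smoothness may vary in space. For $d\geq3$, the same conclusion holds if $T$ is elliptic. For elliptic $T$, no expansion has an exponent larger than $\beta$.

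We also show that smoothness off the diagonal cannot be dispensed with. Among fields having the same reproducing kernel Hilbert space as a Mat\'ern field of smoothness $\beta$, the best exponent that can be guaranteed is exactly $\beta-\frac d2$ (Theorem \ref{thm:general}). Among isotropic fields on $\bbS^2$ with $A_\ell\asymp(1+\ell)^{-2-2\beta}$, it is exactly $\beta-\frac34$ (Theorem \ref{thm:isotropic}). These limits apply to all expansions, however constructed. In particular, for each $\beta<\frac34$ one of these isotropic fields has no expansion with $\sum_n\norm{\psi_n}_{L_1}<\infty$.

The proof of the main result avoids $T^{1/2}$. We observe the needlet coefficients of $u$ with decreasing noise, beginning at the fine scales, and split the information gained at each stage by location. This writes $u$ as a sum of independent fields $u_{jk}$. Each of them is concentrated at scale $2^{-j}$ and has \emph{one derivative more} than $u$, whether or not $T$ is elliptic. A Cholesky factorisation of $u_{jk}$ costs $d/2$ derivatives, which this gain covers when $d\leq2$.

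The underlying covariance flow is the Riccati equation of linear filtering, which also appears in stochastic localisation \cite{El}. Splitting Gaussian fields into independent local pieces is the idea of finite range decompositions, see \cite{Bau}, and our decay estimate uses the conjugation method of \cite{CT,Dav}. Gaussian vectors in $c_0$ without unconditional expansions are known from \cite{KT}, and random matrices were used in \cite{BMS} to obstruct $\ell_1$-bounded decompositions of positive matrices.

Section \ref{sec:prelim} collects the assumptions and the estimates for needlet coefficients. The independent local fields are constructed in Section \ref{sec:local}, and the main result is proved in Section \ref{sec:main}. Section \ref{sec:limits} treats covariances that are rough off the diagonal, and Section \ref{sec:pde} contains the application to random PDEs.

\begin{remark}
For $d\geq3$ without ellipticity, we only obtain the exponents $\alpha<\beta+1-\frac d2$, and we do not know whether this loss is necessary. Moreover, our functions are not given by closed formulas, and we prove the levelwise bound rather than the high-order pointwise decay of each function obtained in \cite{BD}.
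\end{remark}

\section{Covariances and needlet coefficients}\label{sec:prelim}

Throughout, $\beta>0$ is fixed and
\[
 s=\beta+\tfrac d2,\qquad D=(1-\Delta)^{1/2},
\]
where $\Delta$ is the Laplace-Beltrami operator. The integral operator with kernel $\rho$ is denoted by $T$. Norms without subscript are Hilbert space norms or the associated operator norms. Constants $c,C>0$ may depend on $M$, $\rho$ and fixed parameters, but never on levels or points. We write $i\vee j=\max\{i,j\}$ and $i\wedge j=\min\{i,j\}$.

\begin{assumption}\label{ass:smooth}
The covariance $\rho$ belongs to the H\"older-Zygmund space $\mathcal C^{2\beta}(M\times M)$, is smooth off the diagonal, and satisfies \eqref{asymptsmooth} for all integers $k>2\beta$.
\end{assumption}

The second assumption, ellipticity, is needed for the construction only when $d\geq3$.

\begin{assumption}\label{ass:elliptic}
One has $\ip{Tf,f}\geq c\norm{D^{-s}f}^2$ for all $f\in L_2(M)$.
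\end{assumption}

\begin{remark}
Assumption \ref{ass:smooth} holds for every non-negative pseudodifferential operator $T$ of order $-2s$, in particular for Whittle-Mat\'ern fields. It is preserved under independent sums, smooth deformations, and multiplication of $u$ by smooth functions. It is also necessary for an expansion into smooth needlet-like functions. Indeed, suppose that the functions on level $m$ have $2^{-m}$-separated centres $\xi$ and satisfy $\abs{\nabla^k\psi}\leq C_{k,r}2^{(k-\beta)m}(1+2^m\delta(\cdot,\xi))^{-r}$ for all $k,r$. Then summing \eqref{expansion} by levels gives Assumption \ref{ass:smooth}.
\end{remark}

We use the dual frames of \cite[Sec.~4]{KP}, with levels relabelled dyadically. On the sphere, one can take the needlets of \cite{NPW}. These are real functions $\phi_\lambda,\tilde\phi_\lambda$ with centres $x_\lambda\in M$, indexed by $\Lambda=\bigcup_{i\geq0}\Lambda_i$, where we write $\abs\lambda=i$ for $\lambda\in\Lambda_i$. They have the following properties.
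\begin{enumerate}
\item[(a)] Every $f\in L_2(M)$ satisfies $f=\sum_\lambda\ip{f,\tilde\phi_\lambda}\phi_\lambda$.
\item[(b)] Each ball of radius $2^{-i}$ contains $x_\lambda$ for at most $C$ indices $\lambda\in\Lambda_i$.
\item[(c)] For $\lambda\in\Lambda_i$, both $\phi_\lambda$ and $\tilde\phi_\lambda$ are combinations of eigenfunctions of $D$ with eigenvalues in $[c2^i,C2^i]$, and for all $r$,
\[
 \abs{\phi_\lambda(x)}+\abs{\tilde\phi_\lambda(x)}\leq C_r2^{id/2}\bigl(1+2^i\delta(x,x_\lambda)\bigr)^{-r}.
\]
\end{enumerate}
By the localisation of smooth spectral multipliers \cite[Sec.~3]{KP}, the functions $4^{Ni}D^{-2N}\tilde\phi_\lambda$ obey the same bound for each fixed $N$. From (b) and (c) we obtain, for $0\leq h\leq i$ and $r>d$,
\begin{equation}\label{counting}
 \sum_{\lambda\in\Lambda_i}\bigl(1+2^h\delta(x,x_\lambda)\bigr)^{-r}\leq C2^{(i-h)d},\qquad
 \sum_{\lambda\in\Lambda_i}\abs{\phi_\lambda(x)}\leq C2^{id/2}.
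\end{equation}
Since each level is a Bessel system in its frequency band, we also have
\begin{equation}\label{bessel}
 \sum_\lambda4^{-s\abs\lambda}\abs{\ip{f,\phi_\lambda}}^2\leq C\norm{D^{-s}f}^2 .
\end{equation}

For $\lambda\in\Lambda_i$ and $\mu\in\Lambda_{i'}$, let
\[
 \kappa_r(\lambda,\mu)=2^{-\abs{i-i'}d/2}\bigl(1+2^{i\wedge i'}\delta(x_\lambda,x_\mu)\bigr)^{-r}.
\]
If $r>d$, then by \eqref{counting} and Schur's test, the blocks of $\kappa_r$ between any two levels have uniformly bounded norms. Hence
\begin{equation}\label{schur}
 \bigl(2^{-\eta\abs{i-i'}}\kappa_r(\lambda,\mu)\bigr)_{\lambda,\mu}\ \text{ is bounded on $\ell_2(\Lambda)$ for every $\eta>0$.}
\end{equation}
An infinite symmetric matrix is called \emph{positive} if all its finite principal submatrices are positive semidefinite.

\begin{lemma}\label{lmm:matrix}
Under Assumption \ref{ass:smooth}, there is a positive matrix $K$ such that
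\begin{equation}\label{synthesis}
 \rho(x,x')=\sum_{\lambda,\mu}K_{\lambda\mu}\,\phi_\lambda(x)\,\phi_\mu(x')
\end{equation}
and, for every $r$,
\begin{equation}\label{almostdiag}
 \abs{K_{\lambda\mu}}\leq C_r\,4^{-s(\abs\lambda\vee\abs\mu)}\kappa_r(\lambda,\mu).
\end{equation}
If Assumption \ref{ass:elliptic} holds as well, then $K\geq c\diag(4^{-s\abs\lambda})$.
\end{lemma}

\begin{proof}
Fix $r>d$. We first write $\rho=\sum_{n\geq0}\rho_n$ with smooth $\rho_n$ such that for each $k$,
\begin{equation}\label{pieces}
 \abs{\nabla^k\rho_n(x,x')}\leq C2^{(k-2\beta)n}\bigl(1+2^n\delta(x,x')\bigr)^{-r}.
\end{equation}
By a partition of unity, it suffices to treat a compactly supported piece $F$ of $\rho$ near the diagonal, in coordinates $\R^d\times\R^d$. Let $\Phi\in C_c^\infty(\R^{2d})$ have integral one and vanishing moments of orders $1,\ldots,N_0$, where $N_0>2\beta+r$. With $\Phi_n=2^{2dn}\Phi(2^n\cdot)$, put $F_0=\Phi*F$ and $F_n=(\Phi_n-\Phi_{n-1})*F$. Since $F\in\mathcal C^{2\beta}$, we have $\abs{\nabla^kF_n}\leq C2^{(k-2\beta)n}$. Where $\abs{x-x'}\geq C2^{-n}$, Taylor's formula and \eqref{asymptsmooth} give the bound $C2^{(k-N_0)n}\abs{x-x'}^{2\beta-N_0}$. After multiplication by a fixed cutoff function, these two bounds yield \eqref{pieces}.

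Let $K^0_{\lambda\mu}=\ip{T\tilde\phi_\mu,\tilde\phi_\lambda}$, and suppose that $i=\abs\lambda\leq i'=\abs\mu$. Choose an integer $N$ with $2N>2s+r$. In the contribution of $\rho_n$ with $n<i'$, write $\tilde\phi_\mu=D^{2N}D^{-2N}\tilde\phi_\mu$ and move $D^{2N}$ onto $\rho_n$, which gains the factor $4^{-N(i'-n)}$. Then apply the elementary estimate
\[
 \int_M\bigl(1+2^a\delta(x,z)\bigr)^{-r}\bigl(1+2^b\delta(z,x')\bigr)^{-r}\dd z
 \leq C2^{-d(a\vee b)}\bigl(1+2^{a\wedge b}\delta(x,x')\bigr)^{-r},
\]
first in the variable of $\tilde\phi_\lambda$ and then in that of $\tilde\phi_\mu$. For all $n$, the contribution of $\rho_n$ is thus at most
\[
 C\,4^{-sn}\,2^{-(2N-r)(i'-n)_+}\,\kappa_r(\lambda,\mu).
\]
Summing over $n$ shows \eqref{almostdiag} for $K^0$. By \eqref{counting}, the series in \eqref{synthesis} for $K^0$ converges absolutely and uniformly, and by (a) its sum is $\rho$.

Finally, we account for the redundancy of the frame. Let $Z=I-(\ip{\phi_\mu,\tilde\phi_\lambda})_{\lambda,\mu}$ and
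\[
 K=K^0+Z\diag(4^{-s\abs\nu})Z^{\mathsf T}.
\]
By (c), the entries of $Z$ are bounded by $C_r\kappa_r$ and vanish unless the two levels differ by at most a constant. Thus \eqref{almostdiag} holds for $K$. So does \eqref{synthesis}, because $\sum_\lambda Z_{\lambda\nu}\phi_\lambda=0$ by (a). For finitely supported $w$ and $f=\sum_\lambda w_\lambda\tilde\phi_\lambda$, we have
\[
 \ip{Kw,w}=\ip{Tf,f}+\sum_\nu4^{-s\abs\nu}\bigl(w_\nu-\ip{f,\phi_\nu}\bigr)^2 .
\]
Hence $K$ is positive. Under Assumption \ref{ass:elliptic}, the right side dominates $c\sum_\nu4^{-s\abs\nu}w_\nu^2$ by \eqref{bessel}.
\end{proof}

Combining \eqref{bessel}--\eqref{almostdiag}, we see that Assumption \ref{ass:smooth} implies $T\leq CD^{-2s}$.

\section{Decomposition into independent local fields}\label{sec:local}

For each $j\geq0$, let $\{\xi_{jk}\colon k=1,\ldots,n_j\}$ be a maximal $2^{-j}$-separated subset of $M$, so that $n_j\leq C2^{dj}$. Partition $M$ into sets $M_{jk}$ whose points are within distance $2^{-j}$ of $\xi_{jk}$. We put
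\[
 \varrho_{jk}(\lambda)=1+2^{\abs\lambda\wedge j}\,\delta(x_\lambda,\xi_{jk}).
\]

\begin{prop}\label{prop:local}
Let Assumption \ref{ass:smooth} hold, and let $r\geq1$ and $0<p<s$. If $p>1$, let Assumption \ref{ass:elliptic} hold as well. Then there are positive matrices $P_{jk}$ with $K=\sum_{j,k}P_{jk}$ entrywise, such that for all $i,j\geq0$ and $\lambda\in\Lambda_i$,
\begin{equation}\label{localbound}
 \sum_{k=1}^{n_j}\varrho_{jk}(\lambda)^{2r}\,P_{jk}(\lambda,\lambda)\leq C\,4^{-s(i\vee j)}\,4^{-p(i-j)_+}.
\end{equation}
\end{prop}

The $P_{jk}$ are the coefficient covariances of independent fields $u_{jk}$ whose sum has the law of $u$. The last factor in \eqref{localbound} expresses that $u_{jk}$ has $p$ more derivatives than $u$.

\begin{proof}
We first restrict all matrices to the levels $0,\ldots,J$. No constant will depend on $J$.

\emph{Step 1: The decomposition.} With $q=2r+s$ and $t\geq0$, let
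\[
 g_t(h)=\min\{2^{p(h-t)},\,2^{q(h-t)}\},\qquad W_t=\diag\bigl(2^{s\abs\mu}g_t(\abs\mu)\bigr),\qquad B_t=W_tKW_t,
\]
and
\[
 \Sigma_t=K(I+W_t^2K)^{-1}=W_t^{-1}B_t(I+B_t)^{-1}W_t^{-1}.
\]
This is the conditional covariance of a vector with law $\mathcal N(0,K)$, given an observation with noise covariance $W_t^{-2}$. The diagonal matrix $Q_t=-\frac{\mathrm d}{\mathrm dt}W_t^2$ exists for almost all $t$ and satisfies $0\leq Q_t\leq CW_t^2$. Differentiation gives $\frac{\mathrm d}{\mathrm dt}\Sigma_t=\Sigma_tQ_t\Sigma_t$, and $\Sigma_t\to K$ as $t\to\infty$.

Let $\chi_{jk}$ be the coordinate projection onto $\{\mu\colon x_\mu\in M_{jk}\}$. Then
\[
 K=\Sigma_0+\sum_{j,k}P_{jk},\qquad P_{jk}=\int_j^{j+1}\Sigma_t\,\chi_{jk}Q_t\,\Sigma_t\dd t ,
\]
and all terms are positive. Since $\Sigma_0\leq W_0^{-2}=\diag(4^{-(s+p)\abs\mu})$, we may add $\Sigma_0$ to one of the $P_{0k}$ at the end without affecting \eqref{localbound}.

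Fix $\lambda\in\Lambda_i$ with unit vector $e_\lambda$, and fix $j$. For an $\varepsilon\in(0,1]$ to be chosen, let
\[
 \Omega=\diag(\omega_\mu),\qquad \omega_\mu=\bigl(1+\varepsilon2^{i\wedge j}\delta(x_\lambda,x_\mu)\bigr)^r .
\]
We have $\varrho_{jk}(\lambda)^r\leq(2/\varepsilon)^r\omega_\mu$ for $x_\mu\in M_{jk}$. The left side of \eqref{localbound} is therefore at most
\begin{equation}\label{reduction}
 C\varepsilon^{-2r}\sup_{j\leq t\leq j+1}\norm{\Omega W_t\Sigma_te_\lambda}^2 .
\end{equation}
From now on we fix $t\in[j,j+1]$ and omit it from the notation.

\emph{Step 2: A weighted resolvent bound.} We claim that for a sufficiently small $\varepsilon$, independent of $\lambda$, $t$ and $J$,
\begin{equation}\label{resolvent}
 \norm{\Omega(I+B)^{-1}\Omega^{-1}}\leq2 .
\end{equation}
The symmetric part of $\Omega B\Omega^{-1}$ is $B+H$, where
\[
 H_{\mu\nu}=B_{\mu\nu}\,\frac{(\omega_\mu-\omega_\nu)^2}{2\omega_\mu\omega_\nu}.
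\]
Let $\mu\in\Lambda_h$ and $\nu\in\Lambda_{h'}$ with $h\leq h'$, and put $X=2^t\delta(x_\mu,x_\nu)$. Both $\omega_\mu/\omega_\nu$ and its reciprocal are at most $(1+\varepsilon X)^r$. Consequently,
\[
 \frac{(\omega_\mu-\omega_\nu)^2}{2\omega_\mu\omega_\nu}
 \leq r^2\varepsilon^2X^2(1+X)^{2r-2}
 \leq r^2\varepsilon^2\,4^{t-h}\,4^{(r-1)(t-h)_+}\bigl(1+2^h\delta(x_\mu,x_\nu)\bigr)^{2r}.
\]
By \eqref{almostdiag}, we have $\abs{B_{\mu\nu}}\leq Cg(h)g(h')2^{-s(h'-h)}\kappa_{2r+d+1}(\mu,\nu)$. Using also $g(h')\leq2^{p(h'-h)}2^{p(h-t)}$, we arrive at
\[
 \abs{H_{\mu\nu}}\leq C\varepsilon^2\,\vartheta(h)\,2^{-(s-p)(h'-h)}\kappa_{d+1}(\mu,\nu),\qquad
 \vartheta(h)=\begin{cases}4^{(p-1)(h-t)},&h\geq t,\\ 2^{-(s+p)(t-h)},&h<t.\end{cases}
\]

If $p\leq1$, then $\vartheta\leq1$, and \eqref{schur} gives $\norm H\leq C\varepsilon^2$. No lower bound on $K$ enters here. If $p>1$, we use $\vartheta(h)\leq(1+g(h))(1+g(h'))$ and \eqref{schur} to obtain
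\[
 \abs{\ip{Hv,v}}\leq C\varepsilon^2\sum_\mu\bigl(1+g(\abs\mu)^2\bigr)v_\mu^2 .
\]
In this case Lemma \ref{lmm:matrix} gives $B\geq c\diag(g(\abs\mu)^2)$. In both cases, therefore, $\abs{\ip{Hv,v}}\leq C\varepsilon^2\ip{(I+B)v,v}$. We fix $\varepsilon$ with $C\varepsilon^2\leq\frac12$. Then $\ip{\Omega(I+B)\Omega^{-1}v,v}\geq\frac12\norm v^2$, which proves \eqref{resolvent}.

\emph{Step 3: Proof of \eqref{localbound}.} We use the two identities
\[
 W\Sigma e_\lambda=\bigl(I-(I+B)^{-1}\bigr)W^{-1}e_\lambda=(I+B)^{-1}WKe_\lambda .
\]
If $i>j$, the first identity, \eqref{resolvent} and $\omega_\lambda=1$ give
\[
 \norm{\Omega W\Sigma e_\lambda}\leq3\cdot2^{-si}\,2^{-p(i-t)}\leq C\,2^{-si}\,2^{-p(i-j)}.
\]
If $i\leq j$, the second identity gives $\norm{\Omega W\Sigma e_\lambda}\leq2\norm{\Omega WKe_\lambda}$. By \eqref{almostdiag} and \eqref{counting},
\[
 \sum_{\mu\in\Lambda_h}\omega_\mu^2K_{\mu\lambda}^2\leq C\,16^{-sh}\,4^{r(i-h)_+}.
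\]
Since $i\leq t$, $p<s$ and $q>s+r$, it follows that
\[
 \norm{\Omega WKe_\lambda}^2\leq C\sum_{h\geq0}4^{-sh}g(h)^2\,4^{r(t-h)_+}\leq C4^{-st}\leq C4^{-sj}.
\]
In view of \eqref{reduction}, this shows \eqref{localbound} for the truncated matrices.

\emph{Step 4: Removing the truncation.} We have $\abs{P_{jk}(\lambda,\mu)}^2\leq K_{\lambda\lambda}K_{\mu\mu}$ for all $J$. Hence all these entries converge along a subsequence $J\to\infty$. The limits are positive matrices satisfying \eqref{localbound}. Moreover, \eqref{localbound} gives $\sum_k\abs{P_{jk}(\lambda,\mu)}\leq C4^{-sj}$ uniformly in $J$. The identity $K=\sum_{j,k}P_{jk}$ thus passes to the limit.
\end{proof}

\section{Multilevel expansions}\label{sec:main}

We now come to the main result.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:smooth} hold. Suppose that $d\leq2$ or that Assumption \ref{ass:elliptic} holds. Then $u$ has an expansion $(\psi_n)$ whose index set is a disjoint union of levels $\mathcal I_m$, $m\geq0$, with
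\begin{equation}\label{mainbound}
 \#\mathcal I_m\leq C(m+1)^2\,2^{dm},\qquad
 \sup_{x\in M}\sum_{n\in\mathcal I_m}\abs{\psi_n(x)}\leq C(m+1)^{3/2}\,2^{-\beta m}.
\end{equation}
Enumerated by levels, it has every exponent $\alpha\in[0,\beta)$. For $d\geq3$ without Assumption \ref{ass:elliptic}, the same holds with $\beta$ replaced by $\beta+1-\frac d2$.
\end{theorem}

We use the Cholesky factorisation in the following form. Let $P$ be a positive matrix on $\Lambda$, and let $\Lambda$ be enumerated. Applying the Gram-Schmidt process to vectors with Gram matrix $P$ yields columns $c_\nu$, $\nu\in\Lambda$, some of which may vanish, such that
\begin{equation}\label{cholesky}
 P(\lambda,\mu)=\sum_\nu c_\nu(\lambda)c_\nu(\mu),\qquad c_\nu(\lambda)=0\ \text{ if $\lambda$ precedes $\nu$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p=d/2$ in the first case and $p=1$ in the last, so that $p<s$. We apply Proposition \ref{prop:local} with $2r=d+1+2(2\beta+p)$. Each $P_{jk}$ is factorised in an ordering adapted to $j$ and $k$, which we define by
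\[
 m_{jk}(\lambda)=(\abs\lambda\vee j)+\lfloor\log_2\varrho_{jk}(\lambda)\rfloor .
\]
If $\lambda\in\Lambda_i$ and $m_{jk}(\lambda)=m$, then $i,j\leq m$ and $2^i\delta(x_\lambda,\xi_{jk})\leq2^{m+1-j}$. By (b),
\begin{equation}\label{gencount}
 \#\{\lambda\colon m_{jk}(\lambda)=m\}\leq C(m+1)2^{(m-j)d}.
\end{equation}
Enumerate $\Lambda$ so that $m_{jk}$ is non-decreasing, and let $c_{jk\nu}$ be the columns in \eqref{cholesky} for $P_{jk}$. We define
\[
 \psi_{jk\nu}=\sum_\lambda c_{jk\nu}(\lambda)\,\phi_\lambda,\qquad
 \mathcal I_m=\{(j,k,\nu)\colon m_{jk}(\nu)=m\}.
\]
Note that $\sum_{j,k,\nu}c_{jk\nu}(\lambda)^2=K_{\lambda\lambda}\leq C4^{-s\abs\lambda}$. By \eqref{counting}, the series defining $\psi_{jk\nu}$ thus converges uniformly. For the same reason we may interchange summations, so that \eqref{synthesis} gives \eqref{expansion}. The bound on $\#\mathcal I_m$ follows from \eqref{gencount} and $n_j\leq C2^{dj}$ by summing over $j\leq m$.

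It remains to estimate the levelwise sums. Fix $j\leq m$ and $\lambda\in\Lambda_i$, and put $h=i\vee j$. By \eqref{gencount} and the Cauchy-Schwarz inequality,
\[
 \sum_{\nu\colon m_{jk}(\nu)=m}\abs{c_{jk\nu}(\lambda)}\leq C(m+1)^{1/2}\,2^{(m-j)d/2}\,P_{jk}(\lambda,\lambda)^{1/2}.
\]
The left side vanishes unless $m_{jk}(\lambda)\geq m$, that is, unless $\varrho_{jk}(\lambda)\geq2^{m-h}$. The first estimate in \eqref{counting} also holds for the points $\xi_{jk}$. With our choice of $r$, it gives
\[
 \sum_{k\colon\varrho_{jk}(\lambda)\geq2^{m-h}}\varrho_{jk}(\lambda)^{-2r}\leq C\,2^{(h-i)d}\,4^{-(2\beta+p)(m-h)_+}.
\]
We sum over $k$, using the Cauchy-Schwarz inequality and \eqref{localbound}, and obtain
\begin{align*}
 2^{id/2}\sum_k\ \sum_{\nu\colon m_{jk}(\nu)=m}\abs{c_{jk\nu}(\lambda)}
 &\leq C(m+1)^{1/2}\,2^{(m-j)d/2}\,2^{-\beta h}\,2^{-p(h-j)}\,2^{-(2\beta+p)(m-h)_+}\\
 &\leq C(m+1)^{1/2}\,2^{-\beta m}\,2^{(d/2-p)(m-j)}\,2^{-\beta\abs{m-h}}.
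\end{align*}
By the second estimate in \eqref{counting}, $\sum_{n\in\mathcal I_m}\abs{\psi_n(x)}$ is bounded by a constant times the sum of the last expression over $i\geq0$ and $j\leq m$. Since
\[
 \sum_{j\leq m}\sum_{i\geq0}2^{-\beta\abs{m-(i\vee j)}}\leq\sum_{j\leq m}\bigl(C+(j+1)2^{-\beta(m-j)}\bigr)\leq C(m+1)
\]
and $p\leq d/2$, we conclude that
\[
 \sum_{n\in\mathcal I_m}\abs{\psi_n(x)}\leq C(m+1)^{3/2}\,2^{-(\beta+p-d/2)m}.
\]
This is the asserted bound in both cases. Finally, in an enumeration by levels we have $n\leq C(m+1)^22^{dm}$ for $n\in\mathcal I_m$, which yields \eqref{exponent}.
\end{proof}

\section{Limits of localisation}\label{sec:limits}

We now drop Assumption \ref{ass:smooth}. If $cD^{-2s}\leq T\leq CD^{-2s}$, then $u$ still has the reproducing kernel Hilbert space $H^s(M)$, and its realisations are H\"older continuous of every order below $\beta$. All our negative results rest on the following observation.

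\begin{lemma}\label{lmm:obstruction}
Let $T\leq CD^{-2s}$ and $\theta>0$. For an unbounded set of $L\geq1$, let $\Pi_L$ be a spectral projection of $D$ whose eigenvalue range lies in $[cL,CL]$, and let $R_L=\Pi_LR_L\Pi_L$ be symmetric with
\[
 \norm{R_L}\leq1,\qquad \tr(R_LT)\geq cL^{-2\beta}.
\]
Suppose that there are $\eta_L\to0$ such that for real $f$,
\begin{equation}\label{blind}
 \abs{\ip{R_Lf,f}}\leq\eta_L\norm{\Pi_Lf}^2\quad\text{whenever}\quad\norm f_{L_1}\leq L^{-\theta}\norm{\Pi_Lf}.
\end{equation}
If an expansion of $u$ satisfies $\sum_nn^{\alpha/d}\norm{\psi_n}_{L_1}<\infty$ with $\alpha\geq0$, in particular if it has exponent $\alpha$, then $\alpha\leq\beta-\frac d2+\theta$.
\end{lemma}

\begin{proof}
By \eqref{expansion}, we have $T=\sum_n\psi_n\otimes\psi_n$. Together with Weyl's bound $\operatorname{rank}\Pi_L\leq CL^d$, this gives
\[
 \norm{\Pi_L\psi_n}^2\leq CL^{-2s},\qquad\sum_n\norm{\Pi_L\psi_n}^2\leq CL^{-2\beta},\qquad\tr(R_LT)=\sum_n\ip{R_L\psi_n,\psi_n}.
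\]
For a sufficiently small fixed $c_0>0$, the terms with $n\leq c_0L^d$ therefore contribute at most half of the lower bound for $\tr(R_LT)$. For the other terms, \eqref{blind} and $\norm{R_L}\leq1$ imply
\[
 \abs{\ip{R_L\psi_n,\psi_n}}\leq\eta_L\norm{\Pi_L\psi_n}^2+L^\theta\norm{\psi_n}_{L_1}\norm{\Pi_L\psi_n}.
\]
Summing over $n>c_0L^d$, we obtain $L^{-2\beta}\leq C\eta_LL^{-2\beta}+CL^{\theta-s-\alpha}$. Letting $L\to\infty$ shows $\alpha\leq2\beta-s+\theta$.
\end{proof}

\begin{remark}
Under Assumptions \ref{ass:smooth} and \ref{ass:elliptic}, take $R_L=\Pi_L$ to be the projection for the range $[L,2L)$. Since $\norm{\Pi_Lf}\leq CL^{d/2}\norm f_{L_1}$, condition \eqref{blind} is void for $\theta>d/2$ and large $L$. Hence no expansion has an exponent larger than $\beta$, and Theorem \ref{thm:main} is optimal in this case.
\end{remark}

\subsection{General covariances}

\begin{theorem}\label{thm:general}
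Every field with $T\leq CD^{-2s}$ has an expansion with each exponent $0\leq\alpha<\beta-\frac d2$. There is a field with $cD^{-2s}\leq T\leq CD^{-2s}$ that has no expansion with an exponent $\alpha>\beta-\frac d2$.
\end{theorem}

\begin{proof}
For the first statement, apply \eqref{cholesky} to the matrix $(\ip{T\tilde\phi_\mu,\tilde\phi_\lambda})$, with $\Lambda$ ordered by levels. Its diagonal entries are at most $C4^{-s\abs\lambda}$. There are at most $C2^{dm}$ columns with $\abs\nu=m$, and they vanish on the levels below $m$. The absolute values of the corresponding functions thus sum to at most $C2^{dm/2}\sum_{i\geq m}2^{-\beta i}$, as required.

For the second statement, let $L$ be a power of two, and let $\Pi_L$ be the projection for the range $[L,2L)$. For large $L$, its rank is $N\asymp L^d$. Let $X$ be an operator on its range whose matrix in an orthonormal basis has independent standard Gaussian entries, and put $R_L=(X+X^{\mathsf T})/(6\sqrt N)$. With probability tending to one, $\norm{R_L}\leq1$ and $\tr R_L^2\geq cN$. Consider the set
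\[
 S=\{\Pi_Lf\colon\norm{\Pi_Lf}\leq1,\ \norm f_{L_1}\leq1/\log L\}.
\]
For $v,v'\in S$, the standard deviation of $\ip{Xv,v}-\ip{Xv',v'}$ is at most $2\norm{v-v'}$. Let $G$ be a standard Gaussian vector in the range of $\Pi_L$. The Sudakov-Fernique inequality \cite[Sec.~7.2]{Ver} gives
\[
 \EE\sup_{v\in S}\abs{\ip{Xv,v}}\leq4\,\EE\sup_{v\in S}\ip{G,v}\leq\frac{4\,\EE\norm G_{L_\infty}}{\log L}\leq C\sqrt{\frac N{\log L}}\,.
\]
In the last step we have used that $G(x)$ has variance at most $CL^d$, and that by Bernstein's inequality $\norm G_{L_\infty}$ is controlled by the values on a net of $CL^d$ points.

For all large $L$, we can thus fix a realisation such that \eqref{blind} holds with $\eta_L=C/\sqrt{\log L}$, for each $\theta>0$ once $L^\theta\geq\log L$. Changing the sign if necessary, we may assume $\tr R_L\geq0$. Put $R_L=0$ for the remaining $L$ and
\[
 T=\sum_LL^{-2s}(2\Pi_L+R_L).
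\]
Then $cD^{-2s}\leq T\leq CD^{-2s}$, and $\tr(R_LT)\geq L^{-2s}\tr R_L^2\geq cL^{-2\beta}$ for large $L$. Lemma \ref{lmm:obstruction} applies with every $\theta>0$.
\end{proof}

\subsection{Isotropic fields on $\bbS^2$}

Let $M=\bbS^2$ and $T=\sum_\ell A_\ell\mathsf P_\ell$, where $\mathsf P_\ell$ projects onto the spherical harmonics of degree $\ell$.

\begin{theorem}\label{thm:isotropic}
If $A_\ell\leq C(1+\ell)^{-2-2\beta}$, then for each $0\leq\alpha<\beta-\frac34$ the field has an expansion with exponent $\alpha$. There is a power spectrum $A_\ell\asymp(1+\ell)^{-2-2\beta}$ for which no expansion has an exponent $\alpha>\beta-\frac34$.
\end{theorem}

Both parts use Gaussian beams. For orthonormal $z,z'\in\R^3$, put $\zeta=z+\ii z'$ and $v=z\times z'$, and let
\[
 b_{\ell\zeta}(x)=c_\ell\,(x\cdot\zeta)^\ell,\qquad c_\ell^{-2}=2\pi^{3/2}\,\frac{\Gamma(\ell+1)}{\Gamma(\ell+\frac32)} .
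\]
This is a normalised complex spherical harmonic of degree $\ell$, and $c_\ell\asymp\ell^{1/4}$. The vectors $\zeta$ with a given normal $v$ are of the form $e^{\ii t}\zeta_v$, and $z$ runs through the great circle orthogonal to $v$ as $t$ varies. We write the invariant probability measure as $\mathrm d\zeta=\mathrm dv\,\mathrm dt$, with normalised factors. By irreducibility,
\begin{equation}\label{resolution}
 \mathsf P_\ell=(2\ell+1)\int b_{\ell\zeta}\otimes\overline{b_{\ell\zeta}}\dd\zeta .
\end{equation}
If $\zeta_1,\zeta_2$ have normals $v_1,v_2$, then
\begin{equation}\label{beams}
 \abs{b_{\ell\zeta_1}(x)}=c_\ell\bigl(1-(v_1\cdot x)^2\bigr)^{\ell/2},\qquad
 \abs{\ip{b_{\ell\zeta_1},b_{\ell\zeta_2}}}=\bigl(1-\tfrac14\abs{v_1-v_2}^2\bigr)^\ell .
\end{equation}

The power spectrum for the negative part comes from the next lemma, in which norms on the circle refer to normalised measure.

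\begin{lemma}\label{lmm:signs}
For each integer $L\geq2$, there are signs $\sigma_\ell$, $L\leq\ell<2L$, such that every trigonometric polynomial $g$ with frequencies in $[0,4L]$ satisfies
\[
 \Bigl\lvert\sum_{L\leq\ell<2L}\sigma_\ell\abs{\hat g(\ell)}^2\Bigr\rvert\leq\frac C{\log L}\norm g_{L_2}^2+C(\log L)^3\norm g_{L_1}\norm g_{L_2}.
\]
\end{lemma}

\begin{proof}
We use the following estimate of Rudelson and Vershynin \cite[Sec.~3]{RV}. For at most $n$ vectors $a_\ell\in\mathbb C^n$ with entries of modulus at most one, and for independent random signs $\sigma_\ell$,
\[
 \EE\sup_w\Bigl\lvert\sum_\ell\sigma_\ell\abs{\ip{w,a_\ell}}^2\Bigr\rvert\leq C\sqrt h\,(\log n)^2\sup_w\Bigl(\sum_\ell\abs{\ip{w,a_\ell}}^2\Bigr)^{1/2},
\]
where $w$ ranges over unit vectors with at most $h$ non-zero entries.

Take $n=8L$, $a_\ell=(e^{2\pi\ii\ell k/n})_k$ and $h=\lceil n/(\log n)^6\rceil$. The Hermitian form $\mathsf q(w)=n^{-1}\sum_\ell\sigma_\ell\abs{\ip{w,a_\ell}}^2$ has norm one. For some choice of signs, it satisfies $\abs{\mathsf q(w)}\leq C\norm w^2/\log n$ on vectors with at most $h$ non-zero entries. Splitting off the $h$ largest entries of a general $w$ leaves a remainder of norm at most $h^{-1/2}\norm w_{\ell_1}$. Hence
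\[
 \abs{\mathsf q(w)}\leq\frac C{\log n}\norm w^2+2h^{-1/2}\norm w_{\ell_1}\norm w .
\]
Now let $w_k=n^{-1/2}g(t+2\pi k/n)$. Then $\mathsf q(w)=\sum_\ell\sigma_\ell\abs{\hat g(\ell)}^2$ and $\norm w=\norm g_{L_2}$. By averaging, $\norm w_{\ell_1}\leq\sqrt n\norm g_{L_1}$ for some $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isotropic}]
Let $0<\varepsilon\leq\frac14$.

\emph{Step 1: Frames of beams.} For large $\ell$, partition the sphere of normals into $N\asymp\ell^{1+2\varepsilon}$ cells of equal area and diameter at most $\ell^{-1/2-\varepsilon}$. Choose one uniformly distributed normal in each cell, independently. Let $g_k$ be the corresponding beams multiplied by $\sqrt{(2\ell+1)/N}$, and let $S=\sum_kg_k\otimes\overline{g_k}$.

By \eqref{resolution}, $\EE S$ is the identity on the harmonics of degree $\ell$, and each summand has norm at most $b=C\ell^{-2\varepsilon}$. The matrix Chernoff inequality \cite[Thm.~1.1]{Tr} bounds the probability of $\norm{I-S}>\eta$ by $2(2\ell+1)e^{-\eta^2/(3b)}$ for $\eta\leq1$. We can thus fix a choice with $\norm{I-S}\leq\ell^{-\varepsilon/2}$. For every choice, comparing sums with integrals in \eqref{beams} gives
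\[
 \sup_x\sum_k\abs{g_k(x)}\leq C\ell^{3/4+\varepsilon},\qquad\sup_{k'}\sum_k\abs{\ip{g_k,g_{k'}}}\leq C .
\]
Since $S$ acts on the family $(g_k)$ by its Gram matrix, it follows that for all $n\geq0$,
\[
 \sup_x\sum_k\abs{(I-S)^ng_k(x)}\leq\min\bigl\{C^{n+1}\ell^{3/4+\varepsilon},\ CN\ell^{1/2}\ell^{-n\varepsilon/2}\bigr\}.
\]
The second bound uses $\norm g_{L_\infty}\leq C\ell^{1/2}\norm g$ for harmonics of degree $\ell$.

Expand $S^{-1/2}$ in powers of $I-S$, and apply the first bound for $n\leq4/\varepsilon$ and the second otherwise. This shows that the Parseval frame $(S^{-1/2}g_k)$ satisfies $\sum_k\abs{S^{-1/2}g_k(x)}\leq C\ell^{3/4+\varepsilon}$. Its real and imaginary parts form a real Parseval frame with the same bound. For small $\ell$, take any real orthonormal basis. Multiplying by $\sqrt{A_\ell}$ and enumerating by degree gives an expansion of $u$ with
\[
 \sum_nn^{\alpha/2}\abs{\psi_n(x)}\leq C\sum_{\ell\geq1}\ell^{\alpha(1+\varepsilon)}\,\ell^{-1-\beta}\,\ell^{3/4+\varepsilon}.
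\]
For $\alpha<\beta-\frac34$, this is finite if $\varepsilon$ is small enough.

\emph{Step 2: The power spectrum.} For $L=2,4,8,\ldots$, take the signs from Lemma \ref{lmm:signs}. Reversing all of them if necessary, we may assume $\sum_{L\leq\ell<2L}(2\ell+1)\sigma_\ell\geq0$. Put $A_0=A_1=1$ and
\[
 A_\ell=L^{-2s}(2+\sigma_\ell)\ \text{ for }L\leq\ell<2L,\qquad
 R_L=\sum_{L\leq\ell<2L}\sigma_\ell\mathsf P_\ell,\qquad
 \Pi_L=\sum_{L/2\leq\ell\leq4L}\mathsf P_\ell .
\]
Then $\tr(R_LT)\geq L^{2-2s}=L^{-2\beta}$. By Lemma \ref{lmm:obstruction}, it suffices to verify \eqref{blind} with $\theta=\frac14+3\varepsilon$ for each $\varepsilon$.

Let $\norm{\Pi_Lf}=1$. Choose a smooth function $0\leq\chi\leq1$ that equals one on $[1,2]$ and is supported in $[\frac12,4]$, and define
\[
 F(\zeta)=\int_{\bbS^2}f(x)\,\Phi(x\cdot\zeta)\dd x,\qquad
 \Phi(\omega)=\sum_\ell\chi(\ell/L)\sqrt{2\ell+1}\,c_\ell\,\omega^\ell .
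\]
The $N$-th differences of the coefficients of $\Phi$ are $\mathcal O(L^{3/4-N})$. Multiplying $\Phi$ by $(1-\omega)^N$ therefore gives
\begin{equation}\label{Phidecay}
 \abs{\Phi(\omega)}\leq C_NL^{7/4}(1+L\abs{1-\omega})^{-N},\qquad\abs\omega\leq1 .
\end{equation}
Let $F_v(t)=F(e^{\ii t}\zeta_v)$ and $w(v)=\norm{F_v}_{L_2}$. By \eqref{resolution}, we have $\norm w=\norm F\leq1$ and
\[
 \ip{R_Lf,f}=\int\sum_{L\leq\ell<2L}\sigma_\ell\abs{\hat F_v(\ell)}^2\dd v .
\]
Lemma \ref{lmm:signs} now yields
\begin{equation}\label{Rbound}
 \abs{\ip{R_Lf,f}}\leq\frac C{\log L}+C(\log L)^3\int w(v)\abs{F(\zeta)}\dd\zeta .
\end{equation}

\emph{Step 3: Overlap of great circles.} We bound the last integral by an argument modelled on C\'ordoba's estimate for overlapping tubes \cite{Co}. Let $\tau=L^{-1/2+\varepsilon}$ and
\[
 h(x)=\tau^{-1}\int_{\abs{v\cdot x}\leq2\tau}w(v)\dd v .
\]
The set $\{x\colon\abs{v\cdot x}\leq2\tau\}$ covers a fraction of at most $C\tau/(\tau+\abs{v\times v'})$ of the great circle orthogonal to $v'$. The mean of $h$ over this circle is therefore at most
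\[
 C\int\frac{w(v)}{\tau+\abs{v\times v'}}\dd v\leq C\sqrt{\log L},
\]
by the Cauchy-Schwarz inequality. Call $\zeta=z+\ii z'$ \emph{bad} if $h(z)>L^\varepsilon$, and \emph{good} otherwise. On each great circle, the bad fraction is at most $CL^{-\varepsilon}\sqrt{\log L}$. Hence
\[
 \int_{\text{bad}}w\abs F\dd\zeta\leq\norm F\Bigl(\int_{\text{bad}}w^2\dd\zeta\Bigr)^{1/2}\leq CL^{-\varepsilon/2}(\log L)^{1/4}.
\]

For the good part, fix $x$. Since $\abs{1-x\cdot\zeta}\geq\frac12\abs{x-z}^2$, we have $\abs{\Phi(x\cdot\zeta)}\leq C$ for $\abs{x-z}>\tau$ by \eqref{Phidecay}. If no good $\zeta$ has $\abs{x-z}\leq\tau$, this gives $\int_{\text{good}}w\abs{\Phi(x\cdot\zeta)}\dd\zeta\leq C$. Otherwise, let $\zeta_0$ be good with $\abs{x-z_0}\leq\tau$. Then every $\zeta$ with $\abs{x-z}\leq\tau$ has $\abs{v\cdot z_0}\leq2\tau$. By \eqref{Phidecay}, the mean of $\abs{\Phi(e^{\ii t}\omega)}$ over $t$ is at most $CL^{3/4}$, and so
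\[
 \int_{\text{good}}w(v)\abs{\Phi(x\cdot\zeta)}\dd\zeta\leq C+CL^{3/4}\tau\,h(z_0)\leq CL^{1/4+2\varepsilon}.
\]
Consequently, $\int_{\text{good}}w\abs F\dd\zeta\leq CL^{1/4+2\varepsilon}\norm f_{L_1}$. If $\norm f_{L_1}\leq L^{-1/4-3\varepsilon}$, the right side of \eqref{Rbound} thus tends to zero as $L\to\infty$, uniformly in $f$. This is \eqref{blind}.
\end{proof}

\section{Application to random PDEs}\label{sec:pde}

Let $\mathcal D\subset\R^d$ be a bounded Lipschitz domain and $f\in H^{-1}(\mathcal D)$. Given an expansion $(\psi_n)$ of $u$, let $q(y)\in V=H^1_0(\mathcal D)$ be the weak solution of
\[
 -\nabla\cdot\bigl(e^{u(y)}\nabla q(y)\bigr)=f,\qquad u(y)=\sum_ny_n\psi_n,
\]
where $y$ is distributed according to the standard Gaussian product measure $\gamma$. We denote by $q_N$ the best $N$-term approximation of $q$ by product Hermite polynomials in $y$.

\begin{cor}
Let $\rho$ be a covariance on a bounded open neighbourhood $U$ of $\overline{\mathcal D}$ that satisfies Assumption \ref{ass:smooth} locally in $U\times U$. If $d\geq3$, let the inequality in Assumption \ref{ass:elliptic} hold for functions in $C_c^\infty(U)$. Then $u$ has an expansion on $\mathcal D$ such that for every $a<\beta/d$,
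\[
 \norm{q-q_N}_{L_2(\gamma;V)}\leq C_aN^{-a}.
\]
\end{cor}

\begin{proof}
Regard $U$ as a subset of a large flat torus, and let $\rho_0$ be the kernel of $D^{-2s}$ on it. Choose $\chi\in C_c^\infty(U)$ and a smooth $\chi'$ such that $\chi'=0$ on $\overline{\mathcal D}$ and $\chi=1$ on the support of $1-\chi'$. The covariance
\[
 \chi(x)\chi(x')\rho(x,x')+\chi'(x)\chi'(x')\rho_0(x,x')
\]
agrees with $\rho$ on $\mathcal D\times\mathcal D$ and satisfies Assumption \ref{ass:smooth} on the torus. For $d\geq3$, its quadratic form at $g$ is at least $c(\norm{D^{-s}\chi g}^2+\norm{D^{-s}\chi'g}^2)$. Since $g=(1-\chi')\chi g+\chi'g$, Assumption \ref{ass:elliptic} holds as well.

Theorem \ref{thm:main} now provides an expansion with every exponent $\alpha<\beta$, which we restrict to $\mathcal D$. By \cite[Thm.~1.2]{BCDM}, the rate $N^{-a}$ holds whenever $\sup_x\sum_nw_n\abs{\psi_n(x)}<\infty$ for positive weights with $(w_n^{-1})\in\ell_{1/a}$. We take $w_n=n^{\alpha/d}$ with $ad<\alpha<\beta$.
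\end{proof}

The transfer of this result to diffusion problems on $\bbS^2$ in \cite[Sec.~6.1]{BD} uses only the levelwise bound. The rates below $\beta/2$ obtained there for a class of isotropic fields therefore extend to all fields on the sphere that satisfy Assumption \ref{ass:smooth}.

\begin{thebibliography}{99}

\bibitem{BCDM} M.~Bachmayr, A.~Cohen, R.~DeVore, and G.~Migliorati, \emph{Sparse polynomial approximation of parametric elliptic PDEs. Part II: lognormal coefficients}, ESAIM Math. Model. Numer. Anal. \textbf{51} (2017), 341--363.

\bibitem{BCM} M.~Bachmayr, A.~Cohen, and G.~Migliorati, \emph{Representations of Gaussian random fields and approximation of elliptic PDEs with lognormal coefficients}, J. Fourier Anal. Appl. \textbf{24} (2018), 621--649.

\bibitem{BD} M.~Bachmayr and A.~Djurdjevac, \emph{Multilevel representations of isotropic Gaussian random fields on the sphere}, arXiv:2011.06987.

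\bibitem{BKMP} P.~Baldi, G.~Kerkyacharian, D.~Marinucci, and D.~Picard, \emph{Asymptotics for spherical needlets}, Ann. Statist. \textbf{37} (2009), 1150--1171.

\bibitem{BMS} A.~S. Bandeira, D.~G. Mixon, and S.~Steinerberger, \emph{A lower bound for the Balan-Jiang matrix problem}, Appl. Comput. Harmon. Anal. \textbf{73} (2024).

\bibitem{Bau} R.~Bauerschmidt, \emph{A simple method for finite range decomposition of quadratic forms and Gaussian fields}, Probab. Theory Related Fields \textbf{157} (2013), 817--845.

\bibitem{BJR} A.~Benassi, S.~Jaffard, and D.~Roux, \emph{Elliptic Gaussian random processes}, Rev. Mat. Iberoam. \textbf{13} (1997), 19--90.

\bibitem{C61} Z.~Ciesielski, \emph{H\"older conditions for realizations of Gaussian processes}, Trans. Amer. Math. Soc. \textbf{99} (1961), 403--413.

\bibitem{CT} J.-M. Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

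\bibitem{Co} A.~C\'ordoba, \emph{The Kakeya maximal function and the spherical summation multipliers}, Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem{Dav} E.~B. Davies, \emph{Uniformly elliptic operators with measurable coefficients}, J. Funct. Anal. \textbf{132} (1995), 141--169.

\bibitem{El} R.~Eldan, \emph{Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. \textbf{23} (2013), 532--569.

\bibitem{HHKS} H.~Harbrecht, L.~Herrmann, K.~Kirchner, and Ch.~Schwab, \emph{Multilevel approximation of Gaussian random fields: covariance compression, estimation and spatial prediction}, arXiv:2103.04424.

\bibitem{HS} L.~Herrmann and Ch.~Schwab, \emph{QMC integration for lognormal-parametric, elliptic PDEs: local supports and product weights}, Numer. Math. \textbf{141} (2019), 63--102.

\bibitem{Kaz} Y.~Kazashi, \emph{Quasi-Monte Carlo integration with product weights for elliptic PDEs with log-normal coefficients}, IMA J. Numer. Anal. \textbf{39} (2019), 1563--1593.

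\bibitem{KOPP} G.~Kerkyacharian, S.~Ogawa, P.~Petrushev, and D.~Picard, \emph{Regularity of Gaussian processes on Dirichlet spaces}, Constr. Approx. \textbf{47} (2018), 277--320.

\bibitem{KP} G.~Kerkyacharian and P.~Petrushev, \emph{Heat kernel based decomposition of spaces of distributions in the framework of Dirichlet spaces}, Trans. Amer. Math. Soc. \textbf{367} (2015), 121--189.

\bibitem{KT} V.~Kvaratskhelia and V.~Tarieladze, \emph{Diagonally canonical and related Gaussian random elements}, Theory Probab. Appl. \textbf{58} (2014), 286--296.

\bibitem{LP} H.~Luschgy and G.~Pag\`es, \emph{Expansions for Gaussian processes and Parseval frames}, Electron. J. Probab. \textbf{14} (2009), 1198--1221.

\bibitem{NPW} F.~J. Narcowich, P.~Petrushev, and J.~D. Ward, \emph{Localized tight frames on spheres}, SIAM J. Math. Anal. \textbf{38} (2006), 574--594.

\bibitem{RV} M.~Rudelson and R.~Vershynin, \emph{On sparse reconstruction from Fourier and Gaussian measurements}, Comm. Pure Appl. Math. \textbf{61} (2008), 1025--1045.

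\bibitem{SSO} F.~Sch\"afer, T.~J. Sullivan, and H.~Owhadi, \emph{Compression, inversion, and approximate PCA of dense kernel matrices at near-linear computational complexity}, Multiscale Model. Simul. \textbf{19} (2021), 688--730.

\bibitem{Tr} J.~A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. \textbf{12} (2012), 389--434.

\bibitem{Ver} R.~Vershynin, \emph{High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
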